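\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace,enumitem}
\usepackage{natbib}
\usepackage[toc,page]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\I}{\mathcal I}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\onehalfspacing
\title{Strategy-Proofness, Substitutes and the Limits of Multidimensional Affirmative Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
I determine which admission goals a strategy-proof mechanism can achieve for an institution that fills its seats. A goal may leave the institution any amount of discretion, and the mechanism may use that discretion in any way. I show that the goal can be achieved in every market if and only if some substitutable choice rule achieves it. Restricting attention to deferred acceptance is therefore without loss. I then find the limits of affirmative action when identities have $N$ dimensions. The largest share of seats that can be guaranteed to every group has a closed form, equal to $(1-2^{-N})/N$ for binary dimensions, and an explicit rule attains it. For concave diversity preferences and capacity $q$, the best guaranteed fraction of optimal utility lies between $1/\min\{N,q\}$ and $1/N+2/q$. Counting each individual toward only one of her groups is thus optimal in the worst case as capacity grows.
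\end{abstract}

\section{Introduction}

Affirmative action programs often protect several groups at once, and these groups overlap. Brazilian universities take account of income, race and type of high school \citep{aygunbo}. Public employers in India take account of caste, gender and disability \citep{sy}. Market designers have a standard way to bring such goals into a clearinghouse. They express the goal as a choice rule, check that the rule satisfies the substitutes condition, and run deferred acceptance. \citet{celebi} shows that the natural goal fails this check. If an institution values diversity and looks at each dimension of identity separately, then its optimal choices violate substitutes.

This leaves open what such an institution can achieve. It could break ties with care, or accept a class that is only close to optimal. It could also give up choice rules altogether, and let admissions depend on everything that participants report. The last option has real force. \citet{ki} let admissions depend on the order of applications, and secure for every institution a quarter of its optimal utility, however many dimensions there are. Their procedure, however, carries no guarantee of truthful reporting. This paper determines what is possible when truthful reporting must be a dominant strategy.

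\paragraph{Strategy-Proofness and Substitutes.} I describe a goal by a \emph{policy}, which lists the acceptable classes for each pool of applicants. A policy can ask for an optimal class, a nearly optimal class, or any class that meets legal minimums. Its only restriction is that seats are not left empty while applicants are turned away. Theorem \ref{thm:main} shows that a policy can be implemented by a strategy-proof mechanism in every market if and only if one can pick an acceptable class from each pool so that the resulting choice rule satisfies substitutes.

The new direction is necessity. The mechanism is not assumed to have a choice rule, and it may treat the same pool differently at different preference profiles. The incentives of people who never apply to the institution force a substitutable rule to exist. A version of the result holds for random mechanisms. Questions about all strategy-proof mechanisms thus become questions about one institution's choice rule, and I answer two of them.

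\paragraph{Minimum Guarantees.} Suppose that every group is promised a share of the seats. Theorem \ref{thm:floor} shows that, up to rounding, the largest promise that can be kept is
\[
\frac{1-1/|\Theta|}{\sum_{l}(|\Theta_l|-1)},
\]
where $\Theta_l$ is the set of groups in dimension $l$ and $\Theta$ is the set of identities. With two binary dimensions this is $3/8$, and with three it is $7/24$. No more can be promised even for pools in which every group could have half of the seats. The rule that attains the bound uses the intersections of identities. It improves on equal reserves for the groups, which guarantee $1/4$ and $1/6$ in these two cases.

\paragraph{Approximating Diversity Preferences.} Suppose instead that the institution has a concave utility for each group. One can restore substitutes by counting every admitted individual toward just one of her $N$ groups. This \emph{one-to-one} convention secures a $1/N$ share of optimal utility, and it may seem a crude way to treat overlapping identities. Theorem \ref{thm:approx} shows that no strategy-proof mechanism does appreciably better in the worst case. When groups are numerous, any such mechanism sometimes admits $q$ individuals who represent at most $2N+q-2$ groups, although $Nq$ groups could have been represented.

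\paragraph{Related Literature.} The model of identities, and the conflict between substitutes and preferences that ignore intersectionality, are due to \citet{celebi}. The sufficiency half of Theorem \ref{thm:main} is due to \citet{hm} and \citet{as}. The closest necessity results are those of \citet{hk} and \citet{hkw}, who start from a given single-valued choice rule. Here the rule is not given, and the task is to show that it exists. \citet{km} derive substitutable priorities from monotonicity axioms on the mechanism. I impose no such axiom, and use only strategy-proofness and stability at the other institutions. \citet{ew} ask when breaking ties on the basis of reported preferences can be strategy-proof and constrained efficient.

A large literature designs choice rules for use in deferred acceptance, including \citet{ey}, \citet{ks} and \citet{diy}. \citet{ek} and \citet{bik} study choice with ties. \citet{emy} characterize, under an upper-bound property, the distributional preferences whose greedy rule is path independent. Theorem \ref{thm:main} shows that this approach loses nothing. The one-to-one convention is studied by \citet{kurata} and \citet{sy}. \citet{ckk} and \citet{nv} restore existence without substitutes, by passing to large markets or by adjusting constraints.

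\citet{dff} ask how well gross substitutes valuations approximate submodular ones as a function of the number of items. \citet{immm} prove a bound of order $(\log q)/\sqrt q$ on composable core-sets for coverage, and their bound applies to substitutable rules. Theorem \ref{thm:approx}(ii) gives the correct order, $1/q$, for these rules. My bound for random mechanisms uses a symmetry argument of the same kind as theirs. The use of Ramsey's theorem to make a procedure depend only on relative order follows \citet{yao}.

\section{Model}

An institution $c$ has $q$ seats and a finite set $\I$ of eligible individuals. Identities have $N$ dimensions. Dimension $l$ has a finite set of groups $\Theta_l$, with $|\Theta_l|\ge2$, and $\Theta=\Theta_1\times\dots\times\Theta_N$. Individual $i$ has an identity $\theta(i)\in\Theta$ and a score $s(i)$, and so belongs to $N$ groups. Groups in different dimensions are regarded as distinct. For a group $G$, let $n_G(X)$ be the number of its members in $X\subseteq\I$.

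A \emph{class} from a pool $I\subseteq\I$ is a subset of $I$ with $\min\{q,|I|\}$ members. A \emph{policy} $\Phi$ assigns to each pool $I$ a nonempty set $\Phi(I)$ of classes from $I$.\footnote{A policy is a capacity filling choice correspondence, as in \citet{celebi}. I do not require it to treat individuals of the same type alike.} A \emph{choice rule} $C$ assigns to each pool a single class. It is a \emph{selection} from $\Phi$ if $C(I)\in\Phi(I)$ for all $I$. It is \emph{substitutable} if $x\in C(I)$ and $x\in I'\subseteq I$ imply $x\in C(I')$.

A \emph{market} consists of finitely many individuals and institutions. Each institution $b$ has a capacity, a set of eligible individuals and a policy $\Phi_b$. An institution is \emph{ordinary} if it has one seat, everyone is eligible, and its policy is to take the first member of its pool under a strict priority order.

An individual's preferences are a \emph{list}, which strictly ranks some of the institutions for which she is eligible. She prefers being unmatched to any institution not on her list. Given a profile of lists, a \emph{matching} $\mu$ assigns each individual to at most one institution on her list. The \emph{pool} $D_b(\mu)$ of institution $b$ consists of those who list $b$ and are not assigned to an institution that they rank above $b$. The matching is \emph{stable} if
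\[
\mu(b)\in\Phi_b\bigl(D_b(\mu)\bigr)\quad\text{for every institution } b.
\]
At an ordinary institution, this is the usual absence of blocking pairs. If $\Phi_b$ consists of the best classes under some preference, it says that $b$ cannot form a better class from those willing to join it. Larger policies give weaker notions, such as pairwise or approximate stability.

A \emph{mechanism} maps each profile to a lottery over matchings. It is \emph{stable} if it uses only stable matchings, and \emph{deterministic} if its lotteries are degenerate. It is \emph{strategy-proof} if the following holds for each individual, whatever the others report: for every institution on her true list, reporting that list maximizes the probability of receiving that institution or a better one. For deterministic mechanisms this is the usual definition.

\section{Analysis}

\subsection{Strategy-Proofness and Substitutes}

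\begin{defn}
A policy $\Phi$ is \textbf{implementable} if every market made up of institution $c$ with policy $\Phi$, the individuals $\I$, and any ordinary institutions and further individuals has a deterministic, stable and strategy-proof mechanism.
\end{defn}

The definition lets the mechanism choose among acceptable classes in any way. It can look at the lists of the applicants and at the lists of everyone else. The next example shows that the freedom to choose among classes matters. It uses \emph{slot rules}, in which seats are filled one at a time and each seat takes the best remaining applicant under its own strict ranking of $\I$ \citep{ks}. Slot rules are substitutable (Lemma \ref{lem:slot}).

\begin{example}\label{ex:two}
There are two binary dimensions. The policy asks for a class that represents as many of the four groups as possible. These preferences value diversity and ignore intersectionality, so the result of \citet{celebi} applies to them.

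If $q=4$, give each group one slot that ranks its members first. Every group with an applicant is then represented, so the policy has a substitutable selection.

If $q=2$, it has none. From one applicant of each identity, the institution must take two opposite identities, say $(1,1)$ and $(2,2)$. When $(2,2)$ withdraws, it must take $(1,2)$ and $(2,1)$, and so reject $(1,1)$.
\end{example}

The main result says that this distinction is the only one that matters.

\begin{thm}\label{thm:main}
A policy is implementable if and only if it has a substitutable selection. More precisely:
\begin{enumerate}[label=(\roman*)]
\item If every policy in a market has a substitutable selection, then deferred acceptance with these selections is stable and strategy-proof.
\item Let $n=|\I|$. There is a \textbf{test market}, which adds $4n$ ordinary institutions and $2n$ individuals and does not depend on $\Phi$, and there is a profile $P(I)$ for each $I\subseteq\I$, with two properties. At $P(I)$, the pool of $c$ is $I$ in every stable matching. Under any stable and strategy-proof mechanism, the probability $p_x(I)$ that $c$ admits $x$ at $P(I)$ satisfies
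\begin{equation}\label{eq:mono}
p_x(I)\le p_x(I')\qquad\text{whenever } x\in I'\subseteq I.
\end{equation}
\end{enumerate}
\end{thm}

Part (ii) applies even to the policy that accepts every class. Substitutes is then a consequence of incentives and of filling seats, and owes nothing to the goal of the institution.

The difficulty in the proof is that strategy-proofness restricts only the outcome of the person who changes her report. When a new applicant joins the pool and is admitted, her incentives say nothing about who else is admitted. The test market lets other people change the pool. These \emph{bystanders} wait for ordinary seats in a line behind the applicants whom $c$ rejects, and they push applicants into the pool of $c$ by taking their favorite seats. An applicant $x$ can leave this line without affecting her own admission. Once she has left, admitting $x$ means rejecting someone who does join the line, and this moves every bystander back one place. The bystanders then enlarge the pool by changing their lists one at a time. If any of these changes made the admission of $x$ more likely, one of the bystanders would have a profitable misreport.

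\subsection{Minimum Guarantees}

Affirmative action laws usually state floors. An admitted individual helps to meet the floor of every group to which she belongs, so the floors may add up to more than the capacity. I ask how large a common floor can be. Let
\[
\rho=\frac{1-1/|\Theta|}{\sum_{l=1}^N(|\Theta_l|-1)}
\qquad\text{and}\qquad K=\max_l|\Theta_l|.
\]

\begin{example}\label{ex:eight}
Take two binary dimensions, and divide the seats into eight equal blocks of slots. There is one block for each pair consisting of an identity and one of its two groups. The block ranks that identity first, the rest of that group second, and everyone else last. Scores break ties.

Suppose that a member $x$ of group $G$ is rejected. Then the two blocks of $G$ are filled by members of $G$. So is the other block of her identity, since it could have taken $x$. Hence $G$ receives at least $3/8$ of the seats.
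\end{example}

The next result extends this rule to any set of identities and shows that it cannot be improved.

\begin{thm}\label{thm:floor}
\begin{enumerate}[label=(\roman*)]
\item There is a slot rule that, from every pool and for every group, either admits all applicants of the group or gives the group at least $\rho q-N|\Theta|$ seats. If all dimensions have the same number of groups and $N|\Theta|$ divides $q$, the bound is $\rho q$.
\item Suppose that $\I$ has $q$ individuals of each identity. For every stable and strategy-proof mechanism in the test market, there is a pool $I$ such that some class from $I$ gives every group at least $\lfloor q/K\rfloor$ seats, but at $P(I)$ some group receives at most $\rho q$ seats in expectation.
\end{enumerate}
\end{thm}

Suppose, for instance, that every dimension has $k$ groups, $Nk^N$ divides $q$, and $r\le q/k$. For the population in part (ii), consider the policy of giving every group at least $r$ seats whenever some class from the pool does so. By Theorems \ref{thm:main} and \ref{thm:floor}, this policy is implementable if and only if
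\[
\frac rq\le\frac{1-k^{-N}}{N(k-1)}.
\]
The threshold does not depend on $q$, so the loss persists in large institutions. Dividing the seats equally into one reserve per group guarantees the share $1/(Nk)$. With many binary dimensions, the optimal rule almost doubles this guarantee.

\subsection{Approximating Diversity Preferences}

I now let the institution trade off scores against diversity. Its utility is
\begin{equation}\label{eq:U}
U(X)=\sum_{i\in X}u(s(i))+\sum_{G}h_G\bigl(n_G(X)\bigr),
\end{equation}
where $u\ge0$, the second sum runs over the groups of all dimensions, and each $h_G$ is nondecreasing and concave with $h_G(0)=0$. This is the separable utility of \citet{celebi} with groups in place of full identities, so it ignores intersectionality. A special case is the number of groups represented,
\[
V(X)=|\{G:n_G(X)\ge1\}|.
\]

Let $\OPT(I)$ be the highest utility of a class from $I$. The \emph{$\gamma$-policy} accepts the classes whose utility is at least $\gamma\,\OPT(I)$. Without strategy-proofness, $\gamma=1/4$ can be achieved in every market for all $N$ and $q$ \citep{ki}.\footnote{Their procedure may leave seats empty. Since utility is monotone, those seats can hold applicants who would otherwise be rejected, until the seats are needed.}

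Under the one-to-one convention, each member of $X$ is counted in one of her groups, chosen to make \eqref{eq:U} as large as possible. Let $W(X)$ denote the resulting value.

\begin{thm}\label{thm:approx}
\begin{enumerate}[label=(\roman*)]
\item For every utility of the form \eqref{eq:U}, the $\gamma$-policy is implementable for $\gamma=1/\min\{N,q\}$. The value $1/N$ is achieved by maximizing $W$.
\item For all $N$ and $q$ there is an $m$ with the following property. If every dimension has at least $m$ groups and every identity is present in $\I$, then the $\gamma$-policy for $V$ is not implementable for any
\[
\gamma>\frac{2N+q-2}{Nq}.
\]
\item Suppose that $N\le q$, every dimension has at least $2q$ groups, and every identity is present in $\I$. For every stable and strategy-proof mechanism in the test market, there is a pool $I$ such that the expected value of $V$ at $P(I)$ is at most
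\[
\Bigl(\frac1N+\frac32\Bigl(\frac Nq\Bigr)^{1/3}\Bigr)\OPT(I).
\]
\end{enumerate}
\end{thm}

The bounds in (i) and (ii) are always within a factor of three, and both tend to $1/N$ as capacity grows. When $N$ is large relative to $q$, no mechanism does much more than twice as well as the guarantee from admitting a single individual. The number $m$ comes from Ramsey's theorem and is very large. Part (iii) shows that the limit $1/N$ needs only $2q$ groups per dimension, and that lotteries do not raise it.

The reason for (ii) is that substitutes pushes choices toward extremes. Order the groups in each dimension, and picture a pool with one applicant for each combination of groups as a box. On a suitable box, the rule depends only on relative positions. If it admits someone deep inside the box, then it must admit her from every smaller box that contains her. She occupies many different positions in those boxes, and there are only $q$ seats. The admitted individuals therefore cluster at the corners, where they share most of their groups.

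The negative results do not rely on treating the ordinary institutions more strictly than $c$. A one-seat institution whose values for consecutive individuals differ by a factor above $1/\gamma$ is ordinary under its own $\gamma$-policy.

\section{Conclusion}

For an institution that fills its seats, substitutable choice rules achieve everything that a strategy-proof mechanism can guarantee across markets. With multidimensional identities, this yields the exact limit on a common floor and the order of the best approximation to concave diversity preferences. In both problems the guarantee falls in proportion to $1/N$.

The necessity result concerns guarantees across markets, and a particular market may allow more. Its proof also uses the requirement that seats be filled. I do not know whether a mechanism that deliberately leaves seats empty can do better. Theorem \ref{thm:main} reduces the implementability of any system of group-specific floors to a question about one choice rule, but I have solved that question only for a common floor.

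\begin{appendices}
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (i).} I use the following result \citep{hm,as}. Suppose that every choice rule is substitutable and satisfies $|C(I')|\le|C(I)|$ for $I'\subseteq I$. Then deferred acceptance, with individuals proposing, is strategy-proof. The size condition holds here because choice rules fill capacity.

For stability, substitutes gives $C(A\cup B)\subseteq C(A)\cup B$ for all $A$ and $B$, and then $C(A\cup B)\subseteq C(C(A)\cup B)$. The second set is no larger than the first, so they are equal. Each institution therefore ends deferred acceptance holding its choice from all who ever applied to it. Those individuals form its pool, so the matching is stable.

\paragraph{Part (ii).} Number the members of $\I$ and call them \emph{applicants}. Add $2n$ \emph{bystanders} $a_1,\dots,a_{2n}$, who are not eligible for $c$. Add the following ordinary institutions, which I call seats:
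\begin{itemize}[noitemsep]
\item \emph{queue seats} $w_1,\dots,w_n$, which rank all applicants above all bystanders;
\item a \emph{home seat} $v_i$ for each applicant $i$, and \emph{spare seats} $z_1,\dots,z_{2n}$, which all rank the bystanders above the applicants.
\end{itemize}
Every seat ranks applicants by their numbers, and ranks $a_j$ above $a_{j+1}$.

The \emph{long list} of applicant $i$ is $(v_i,c,w_1,\dots,w_n)$, and her \emph{short list} is $(v_i,c)$. For $I\subseteq\I$, let $L(I)$ list first $w_1,\dots,w_n$, then the home seats of the members of $I$ in numerical order, and then $z_1,\dots,z_{2n}$. In the profile $P(I)$, every applicant reports her long list and every bystander reports $L(I)$. An applicant is \emph{rejected} if she is in the pool of $c$ and is not admitted.

\begin{lem}\label{lem:line}
Let $I\subseteq J\subseteq\I$. Suppose that each applicant reports her long or her short list, and each bystander reports $L(I)$ or $L(J)$. Take a stable matching, and let $r$ be the number of rejected applicants with long lists.
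\begin{enumerate}[label=(\alph*),noitemsep]
\item These $r$ applicants hold $w_1,\dots,w_r$, and no other applicant holds a queue seat.
\item Each $a_j$ holds the first seat on her list that is neither one of $w_1,\dots,w_r$ nor held by one of $a_1,\dots,a_{j-1}$.
\item An applicant is in the pool of $c$ if and only if a bystander holds her home seat. The pool contains $I$ and is contained in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only rejected applicants with long lists can hold queue seats among the applicants. They outrank all bystanders at these seats and rank the seats in the same order. There are $n\ge r$ such seats, so by stability they fill the first $r$.

(b) The seat described exists, since there are $2n$ spare seats. Every seat that $a_j$ ranks higher is held by someone else. If she did not hold the seat described, it would be empty or held by someone she outranks, contrary to stability.

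(c) Applicant $i$ ranks $v_i$ first, and no other applicant lists it. So she holds $v_i$ unless a bystander does, and in that case she is in the pool of $c$. No bystander lists $v_i$ for $i\notin J$. Suppose that no bystander holds $v_i$ for some $i\in I$. By stability, every bystander holds a seat that she ranks above $v_i$. This is a queue seat or another home seat. There are only $2n-1$ such seats for $2n$ bystanders, a contradiction.
\end{proof}

Taking $J=I$ shows that the pool at $P(I)$ is $I$. Now fix a stable and strategy-proof mechanism. To prove \eqref{eq:mono}, it suffices to show that
\[
p_x(J)\le p_x(I)\qquad\text{for } x\in I,\quad i\notin I,\quad J=I\cup\{i\}.
\]
If $|I|\le q$, then $p_x(I)=1$. So assume that $|I|>q$.

For $j=0,\dots,2n$, define a profile $Q^j$ as follows. Applicant $x$ reports her short list, and the other applicants report their long lists. Bystanders $a_1,\dots,a_j$ report $L(J)$, and the others report $L(I)$.

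Profiles $Q^0$ and $P(I)$ differ only in the report of $x$, and so do $Q^{2n}$ and $P(J)$. By Lemma \ref{lem:line}(c), $x$ never receives $v_x$ at these profiles. Apply strategy-proofness once with her long list as the truth, and once with her short list. This gives
\begin{equation}\label{eq:ends}
\Pr\nolimits_{Q^0}(x\text{ rejected})=1-p_x(I),\qquad
\Pr\nolimits_{Q^{2n}}(x\text{ rejected})=1-p_x(J).
\end{equation}

Let $r_0=|I|-q-1\ge0$. For $j=1,\dots,2n$, let $b_j$ be the seat in position $r_0+j$ of $L(I)$. This position exists, since $L(I)$ has $3n+|I|$ entries. In any stable matching at any $Q^j$, the pool $D$ contains $I$, so exactly $q$ applicants are admitted. The number $r$ in Lemma \ref{lem:line} is therefore
\begin{equation}\label{eq:r}
r=|D|-q-\mathbf 1\{x\text{ is rejected}\}\ \ge\ r_0 .
\end{equation}

\begin{lem}\label{lem:step}
Let $1\le j\le 2n$. Take a stable matching at $Q^j$ in which $a_j$ holds $b_j$ or a seat above $b_j$ in $L(J)$. Then $x$ is rejected. If $j<2n$, then $a_{j+1}$ holds $b_{j+1}$.
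\end{lem}

\begin{proof}
The list $L(J)$ is obtained from $L(I)$ by inserting $v_i$, say after the first $t$ entries. Bystanders $a_1,\dots,a_j$ all report $L(J)$. By Lemma \ref{lem:line}, they and the $r$ applicants in the queue hold exactly the first $r+j$ seats of $L(J)$, and $a_j$ holds the last of these.

\textbf{Case 1: $r_0+j\le t$.} Then $b_j$ has position $r_0+j$ in $L(J)$, so the hypothesis gives $r\le r_0$. By \eqref{eq:r}, $r=r_0$ and $x$ is rejected. The first $r_0+j$ seats of $L(J)$ are the first $r_0+j$ seats of $L(I)$.

\textbf{Case 2: $r_0+j>t$.} Then $b_j$ has position $r_0+j+1$ in $L(J)$, so the hypothesis gives $r\le r_0+1$. Since $r\ge r_0$, we have $r+j>t$. Thus $v_i$ is among the first $r+j$ seats of $L(J)$, and a bystander holds it. Hence $D=J$. Now \eqref{eq:r} reads $r=r_0+2-\mathbf 1\{x\text{ is rejected}\}$. So $x$ is rejected and $r=r_0+1$. The first $r_0+j+1$ seats of $L(J)$ are $v_i$ and the first $r_0+j$ seats of $L(I)$.

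In both cases, the seats of $L(I)$ held by the queue and by $a_1,\dots,a_j$ are exactly its first $r_0+j$. If $j<2n$, then $a_{j+1}$ reports $L(I)$, so she holds $b_{j+1}$ by Lemma \ref{lem:line}(b).
\end{proof}

Let $\alpha_j$ be the probability that $a_j$ holds $b_j$ at $Q^{j-1}$. Let $\beta_j$ be the probability that, at $Q^j$, she holds $b_j$ or a seat above it in $L(J)$. The profiles $Q^{j-1}$ and $Q^j$ differ only in her report. Strategy-proofness, with $L(J)$ as her true list, gives $\alpha_j\le\beta_j$.

If $x$ is rejected at $Q^0$, then $r=r_0$ and $a_1$ holds $b_1$. Together with Lemma \ref{lem:step}, this gives
\[
\Pr\nolimits_{Q^0}(x\text{ rejected})\le\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_{2n}\le\beta_{2n}\le\Pr\nolimits_{Q^{2n}}(x\text{ rejected}).
\]
By \eqref{eq:ends}, $p_x(J)\le p_x(I)$. This proves (ii).

\paragraph{The equivalence.} The policy of an ordinary institution is a substitutable choice rule. So part (i) shows that a policy with a substitutable selection is implementable. Conversely, let $\Phi$ be implementable, and take a deterministic, stable and strategy-proof mechanism for the test market. Let $C(I)$ be the class admitted by $c$ at $P(I)$. The pool is $I$, so $C(I)\in\Phi(I)$. By \eqref{eq:mono}, $C$ is substitutable.\qed

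\subsection{Proof of Theorem \ref{thm:floor}}

\begin{lem}\label{lem:slot}
Every slot rule is substitutable.
\end{lem}

\begin{proof}
Let $I'\subseteq I$. I claim that, after each slot, those who remain from $I'$ also remain from $I$. Suppose that this holds before some slot, and that the slot takes $y$ from the larger remainder. If $y$ is in the smaller remainder, she is also its best member and is taken there. So the inclusion is preserved. After the last slot, it says that everyone rejected from $I'$ is rejected from $I$.
\end{proof}

\paragraph{Part (i).} Write $k_l=|\Theta_l|$. For an ordering $\pi$ of the dimensions, let $S(\pi,l)$ consist of $l$ and the dimensions before it, and put
\[
\delta^\pi_l=\prod_{l'\in S(\pi,l)}\frac1{k_{l'}}.
\]

\begin{lem}\label{lem:weights}
There are probability weights $\lambda_\pi$, at most $N$ of them positive, such that $\sum_\pi\lambda_\pi\delta^\pi_l=\rho$ for every $l$.
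\end{lem}

\begin{proof}
The function $f(S)=1-\prod_{l\in S}1/k_l$ on sets of dimensions is submodular, and $f(\emptyset)=0$. Its increments along $\pi$ form the vector $y^\pi$ with
\[
y^\pi_l=f(S(\pi,l))-f(S(\pi,l)\setminus\{l\})=(k_l-1)\delta^\pi_l.
\]
By a theorem of \citet{edmonds}, the convex hull of the vectors $y^\pi$ is the set of $y$ with $\sum_{l\in S}y_l\le f(S)$ for all $S$, with equality for the full set.

Take $y_l=\rho(k_l-1)$. Equality for the full set is the definition of $\rho$. For nonempty $S$, choose an ordering $\pi$ that begins with $S$. The numbers $\delta_l^\pi$ decrease along $\pi$. Under the weights $k_l-1$, their average over all dimensions is $\rho$, and their average over $S$ is $f(S)/\sum_{l\in S}(k_l-1)$. The second average is at least the first, so $\sum_{l\in S}y_l\le f(S)$.

Thus $y$ lies in the convex hull. The hull has dimension at most $N-1$, so $N$ vectors suffice by Carath\'eodory's theorem. Dividing coordinate $l$ by $k_l-1$ gives the claim.
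\end{proof}

For each ordering $\pi$ and each \emph{target} $\tau\in\Theta$, create $\lfloor\lambda_\pi q/|\Theta|\rfloor$ slots. Such a slot reads the dimensions in the order $\pi$. It ranks individuals by the number of dimensions in which they agree with $\tau$ before the first disagreement, with larger numbers first. Ties are broken by score and then by a fixed order. Any seats left over are slots that use only this tie-breaking order.

Suppose that a member $x$ of a group $G$ in dimension $l$ is rejected. Consider a slot whose target agrees with $\theta(x)$ on all of $S(\pi,l)$. The slot could have taken $x$. So the individual it took also agrees with the target on $S(\pi,l)$, and therefore belongs to $G$. For each $\pi$ there are $\delta^\pi_l|\Theta|$ such targets. The number of seats that $G$ receives is thus at least
\[
\sum_\pi\delta^\pi_l|\Theta|\Bigl\lfloor\frac{\lambda_\pi q}{|\Theta|}\Bigr\rfloor\ \ge\ \rho q-N|\Theta|.
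\]

If all $k_l$ equal $k$, use the $N$ cyclic rotations of one ordering, each with weight $1/N$. Every dimension occupies every position once, so $\sum_\pi\lambda_\pi\delta^\pi_l=\frac1N\sum_{j=1}^Nk^{-j}=\rho$. If $N|\Theta|$ divides $q$, no rounding is needed.

\paragraph{Part (ii).} For $T\subseteq\Theta$, consider the pool of all individuals with identities in $T$. Let $e_\theta(T)$ be the expected number of admitted individuals of identity $\theta\in T$ at the corresponding profile. Then $\sum_{\theta\in T}e_\theta(T)=q$ for nonempty $T$. By \eqref{eq:mono}, $e_\theta(T)$ weakly decreases as $T$ grows.

Choose $\theta$ with $e_\theta(\Theta)\ge q/|\Theta|$. Let $T$ consist of $\theta$ and the $\sum_l(k_l-1)$ identities that differ from it in exactly one dimension. Since $e_\theta(T)\ge q/|\Theta|$, one of these neighbors, say $\eta$, has $e_\eta(T)\le\rho q$.

Let $G$ be the group to which $\eta$ belongs and $\theta$ does not. Let $T'$ consist of $\eta$ and all identities outside $G$. The only identity of $T$ in $G$ is $\eta$, so $T\subseteq T'$. In the pool $T'$, group $G$ therefore receives $e_\eta(T')\le\rho q$ seats in expectation.

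It remains to exhibit the class. Choose identities $\eta^2,\dots,\eta^K$, not necessarily distinct, that in every dimension $l$ avoid $\eta_l$ and include each of the other $k_l-1$ groups. They lie outside $G$, and so belong to $T'$. Take $\lfloor q/K\rfloor$ different individuals for each of $\eta,\eta^2,\dots,\eta^K$, and fill the remaining seats arbitrarily. Every group receives at least $\lfloor q/K\rfloor$ seats.\qed

\subsection{Proof of Theorem \ref{thm:approx}}

\paragraph{Part (i).} By Theorem \ref{thm:main}, it suffices to find substitutable rules with the stated guarantees.

First, rank individuals by $U(\{i\})$, with a fixed tie-breaking order, and admit from the top. This is a slot rule. Since $U$ is monotone and subadditive, the rule obtains at least $\max_{i\in I}U(\{i\})\ge\OPT(I)/q$.

For the guarantee $1/N$, note that
\[
U/N\le W\le U.
\]
The second inequality holds because each $h_G$ is nondecreasing. For the first, count everyone in dimension $l$, and average over $l$. Any class that maximizes $W$ therefore has utility at least $\OPT(I)/N$.

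Number the individuals. Let $C(I)$ be the class that maximizes $W(X)+\varepsilon\sum_{i\in X}2^{-i}$, where $\varepsilon>0$ is smaller than every nonzero difference between values of $W$. This class is unique and maximizes $W$. That $C$ is substitutable follows from the standard exchange property of assignment problems, which goes back to \citet{shapley}. I include the argument.

Give each group $G$ positions $1,\dots,q$. Placing a member $i$ of $G$ in position $t$ is worth $u(s(i))+h_G(t)-h_G(t-1)$. For $|X|=q$, concavity implies that $W(X)$ is the largest value of an assignment of the members of $X$ to distinct positions of their own groups. Fill the other positions with a fixed set of dummies, who are worth zero in any position.

Suppose that $x\in X=C(I)$, $x\in I'\subseteq I$ and $x\notin Y=C(I')$. Then $|I'|>q$, so $|X|=|Y|=q$. Take optimal assignments for $X$ and $Y$. Starting from $x$, follow their edges alternately. Every position and every dummy is used by both assignments, so the path ends at some $y\in Y\setminus X$. Exchange the edges along this path. The result is a pair of assignments, for $X'=(X\setminus\{x\})\cup\{y\}$ and $Y'=(Y\setminus\{y\})\cup\{x\}$, with the same total value. Hence
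\[
W(X')+W(Y')\ge W(X)+W(Y),
\]
and the total of the tie-breaking terms is unchanged. But $X'\subseteq I$ and $Y'\subseteq I'$, so $X'$ is strictly worse than $X$ and $Y'$ is strictly worse than $Y$. This is a contradiction.

\paragraph{Part (ii).} By Theorem \ref{thm:main}, it suffices to show that every substitutable rule $C$ has a pool $B$ with $\OPT(B)=Nq$ and $V(C(B))\le2N+q-2$.

Keep one individual of each identity, and order the groups in each dimension. A \emph{$t$-box} is a pool $Y_1\times\dots\times Y_N$ with $Y_l\subseteq\Theta_l$ and $|Y_l|=t$. Write $[t]=\{1,\dots,t\}$. The \emph{position} of a member of a $t$-box is the vector in $[t]^N$ that records the rank of her group within each $Y_l$.

I use the product Ramsey theorem \citep[Section 5.1]{grs}. For all $N$, all $t\le t'$ and any number of colors, there is an $m$ with the following property. If each dimension has at least $m$ groups and the $t$-boxes are colored, then all $t$-boxes inside some $t'$-box have the same color.

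Color each $2q$-box by the set of positions that $C$ admits from it. The number of colors depends only on $N$ and $q$. We obtain a $3q$-box $B$ and a set $A\subseteq[2q]^N$, with $|A|=q$, such that $C$ admits exactly the positions $A$ from every $2q$-box inside $B$. The diagonal of $B$ contains $q$ individuals with no group in common, so $\OPT(B)=Nq$.

For $t\in[3q]$, let
\[
R(t)=\{t'\in[2q]:t-q\le t'\le t\}.
\]
This set is never empty.

\begin{lem}\label{lem:window}
If $C(B)$ contains the individual in position $x$, then $R(x_1)\times\dots\times R(x_N)\subseteq A$.
\end{lem}

\begin{proof}
Let $y_l\in R(x_l)$ for every $l$. In dimension $l$, keep the individual's own group, $y_l-1$ of the $x_l-1$ groups of $B$ below it, and $2q-y_l$ of the $3q-x_l$ groups above it. This is possible because $x_l-q\le y_l\le x_l$. The result is a $2q$-box inside $B$ in which she has position $y$. By substitutes she is admitted from it, so $y\in A$.
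\end{proof}

If $q<t\le2q$, then $R(t)$ has $q+1$ elements. Since $|A|=q$, no admitted individual has such a coordinate. For the other ranks, put
\[
\hat t=\begin{cases}t&\text{if }t\le q,\\ t-q&\text{if }t>2q,\end{cases}
\qquad
\kappa(t)=\begin{cases}1&\text{if }t\le q,\\ 2q&\text{if }t>2q.\end{cases}
\]
Then $R(t)$ contains both $\hat t$ and $\kappa(t)$, and the map $t\mapsto\hat t$ is one-to-one.

By Lemma \ref{lem:window}, each admitted position $x$ gives a \emph{corner} $(\kappa(x_1),\dots,\kappa(x_N))\in A$. Let $d\ge1$ be the number of distinct corners obtained in this way. Call a group \emph{extreme} if its rank in $B$ is $1$ or $3q$.

If $d=1$, at most one extreme group is represented in each dimension. In any case, at most two are.

Now take a represented group that is not extreme, say of rank $t$ in dimension $l$, and take an admitted member of it. In her corner, replace coordinate $l$ by $\hat t$. By Lemma \ref{lem:window}, the resulting point belongs to $A$. It has exactly one coordinate outside $\{1,2q\}$, so it is not a corner, and it determines $l$ and $t$. There are thus at most $q-d$ such groups.

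Altogether, $V(C(B))\le N+q-1$ if $d=1$, and $V(C(B))\le2N+q-2$ if $d\ge2$. The first bound is no larger than the second.

\paragraph{Part (iii).} Keep one individual of each identity, and let $z=\lfloor(Nq^2)^{1/3}\rfloor$. Since $N\le q$, we have $z\le q$. Independently in each dimension $l$, draw $z+q$ distinct groups uniformly at random. Let $Z_l$ be the set of the first $z$, and call the others $g^1_l,\dots,g^q_l$. Put
\[
F_j=\prod_{l=1}^N\bigl(Z_l\cup\{g^j_l\}\bigr),\qquad I=F_1\cup\dots\cup F_q.
\]
The individuals $g^j=(g^j_1,\dots,g^j_N)$ have no group in common, so $\OPT(I)=Nq$.

For $x\in I$, let $d(x)$ be the number of dimensions $l$ in which her group is outside $Z_l$. Since $d\le1+\binom d2$ for every integer $d\ge0$, any class $X$ from $I$ satisfies
\[
V(X)\le Nz+\sum_{x\in X}d(x)\le Nz+q+\sum_{x\in X}\binom{d(x)}2 .
\]
By \eqref{eq:mono}, the expected value of $V$ at $P(I)$ is therefore at most
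\[
Nz+q+\sum_{j=1}^q\sum_{x\in F_j}p_x(F_j)\binom{d(x)}2 .
\]

Condition on the set $F_j$. This fixes the numbers $p_x(F_j)$, which sum to at most $q$, and leaves $g^j$ uniformly distributed on $F_j$. For $x\in F_j$, the number $d(x)$ counts the dimensions in which $x$ agrees with $g^j$. The conditional mean of $\binom{d(x)}2$ is thus $\binom N2/(z+1)^2$. Averaging over the draw, we find a pool $I$ for which the expected value of $V$ is at most
\[
Nz+q+\frac{q^2N^2}{2(z+1)^2}\le q+\frac32N^{4/3}q^{2/3}.
\]
Dividing by $\OPT(I)=Nq$ completes the proof.\qed

\end{appendices}
\end{document}
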